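# Hamilton–Jacobi–Bellman equations in spectral Barron spaces for every discount factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Lu proved that the solution of a stationary HJB equation with spectral Barron coefficients of order $s\ge2$ is a locally uniform limit of Barron functions when the discount factor is large. They left small discounts open. We treat every positive discount and every $s\ge0$. The solution itself is a Barron function of order $s+2$, and policy iteration converges to it in that norm, quadratically, from any initial Barron control. Two-layer networks approximate it at an algebraic rate whose constant and exponent depend only on the discount, the order and the norms of the data, and not on the dimension. We also find the sharp drift threshold beyond which the norms of the data fail to control the Barron norm of the solution, and we show that the uniform exponent must tend to zero with the discount.

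## 1. Setting and results

For $s\ge0$, let $\mathcal B^s$ be the space of real functions on $\mathbb R^d$ of the form
$$v(x)=v_\infty+\int \hat v(\xi)e^{\mathrm i\xi\cdot x}\,d\xi,\qquad \|v\|_s:=|v_\infty|+\int(1+|\xi|)^s|\hat v(\xi)|\,d\xi<\infty .$$
The subspace $\mathcal B^s_0=\{v_\infty=0\}$ is the spectral Barron space of [FL]; we adjoin constants as in [JW]. Vectors carry the Euclidean norm and matrices the operator norm. These norms are at most the entrywise sums used in [FL].

Let $\gamma>0$, let $R$ be a symmetric positive definite $m\times m$ matrix, and let $f,g,\ell$ take values in $\mathbb R^d$, $\mathbb R^{d\times m}$, $\mathbb R$. We study
$$-\gamma V+\min_{u\in\mathbb R^m}\big\{\Delta V+(f+gu)\cdot\nabla V+\ell+u^TRu\big\}=0\quad\text{on }\mathbb R^d. \tag{HJB}$$
The minimiser is $u^*=-\frac12R^{-1}g^T\nabla V$. Policy iteration starts from a control $u^{(0)}$ and sets
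$$\big(\gamma-\Delta-(f+gu^{(i)})\cdot\nabla\big)V^{(i)}=\ell+u^{(i)T}Ru^{(i)},\qquad u^{(i+1)}=-\tfrac12R^{-1}g^T\nabla V^{(i)}.$$

For scalar or vector functions and a Borel probability measure $\mu$, put
$$|v|_k=\max_{j\le k}\sup_x|D^jv(x)|,\qquad \|v\|_{H^k(\mu)}^2=\sum_{j\le k}\int|D^jv|^2d\mu,$$
where $|D^jv|$ is the Euclidean norm of the full derivative tensor. Let $\Sigma_n$ be the set of functions $\sum_{j=1}^n\operatorname{Re}(c_je^{\mathrm i\xi_j\cdot x})$ with $\xi_j\in\mathbb R^d$. For $c_j\in\mathbb C$ these are the two-layer cosine networks with $n$ neurons. For $c_j\in\mathbb C^m$ they are vector-valued networks with at most $2n$ neurons.

Barron's sampling argument [B] gives
$$\operatorname{dist}_{H^k(\mu)}(v,\Sigma_n)\le\|v\|_k\,n^{-1/2}. \tag{1}$$
Indeed, $v$ is the mean of a random function $\operatorname{Re}(ce^{\mathrm i\xi\cdot x})$ with $|c|(1+|\xi|)^k=\|v\|_k$. This function has $H^k(\mu)$ norm at most $\|v\|_k$, and one averages $n$ independent copies.

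### Previous results

The best result we know for (HJB) is that of Feng and Lu [FL]. They assume $f,g,\ell\in\mathcal B_0^s$ with $s\ge2$ and, in their norms,
$$2(\sqrt{1+\gamma}-1)\ge\|f\|_s+C_R\|g\|_s\|\ell\|_s^{1/2}.$$
For small initial controls, they show that the iterates $V^{(i)}$ are bounded in $\mathcal B^{s+1}$ and that a subsequence converges in $C^2_{\rm loc}$ to a solution. They deduce the network rate $n^{-1/2}$ on compact sets, and ask what happens for small $\gamma$.

Later nonlinear results are also perturbative. Ji and Wang [JW] treat the finite-horizon equation with variable diffusion, for $s>2$ and short horizons. Choulli, Lu and Takase [CLT] treat a periodic nonlinear equation by a perturbation argument.

For linear elliptic equations, Barron regularity with large lower-order terms follows from Fredholm theory [CLLZ, FL, CHYZ]. The dimension-free bounds of [CHYZ] require smallness. The approximation results of [CLL, MLLR] concern variational equations, and their widths grow with $d$.

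### New results

**Theorem 1 (regularity).** *Let $\gamma>0$, $s\ge0$ and $f,g,\ell\in\mathcal B^s$. Then (HJB) has exactly one bounded $C^2$ solution $V$. It satisfies $V\in\mathcal B^{s+2}$ and $u^*\in\mathcal B_0^s$. If $\ell\in\mathcal B^s_0$, then $V\in\mathcal B_0^{s+2}$.*

The gain of two derivatives is optimal: if $f,g$ are Schwartz and $V\in\mathcal B^{t+2}$, the equation gives $\ell\in\mathcal B^t$. By (1), each solution is approximated at rate $n^{-1/2}$ in $H^k(\mu)$ for $k\le s+2$, with constant $\|V\|_k$.

**Theorem 2 (policy iteration).** *Under the same hypotheses, let $u^{(0)}\in\mathcal B^s$ be arbitrary. Then $V^{(i)}\to V$ in $\mathcal B^{s+2}$ and $u^{(i)}\to u^*$ in $\mathcal B^s$. For a constant $C$ depending on the data and all large $i$,*
$$\|V^{(i+1)}-V\|_{s+2}\le C\|V^{(i)}-V\|_{s+2}^2 .$$
*Moreover, let $a>0$ satisfy $a\ge\frac14\|gR^{-1}g^T\|_\infty$ and put $z_i=a\|V^{(i)}-V\|_\infty$. Then for every $i\ge0$,*
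$$z_{i+1}\le z_i-1+e^{-z_i}\le z_i^2/2. \tag{2}$$

Theorem 1 does not bound $\|V\|_k$, so it does not by itself exclude a curse of dimensionality. The next theorem does.

**Theorem 3 (dimension-free approximation).** *Let $\gamma,M>0$ and let $s\ge0$ be an integer. There are $C,\kappa>0$, depending only on $(\gamma,M,s)$, with the following property. For all $d,m$ and all data with $\|f\|_s,\|g\|_s,\|\ell\|_s,|R^{-1}|\le M$:*

*(a) For each $\varepsilon\in(0,1]$ there is $V^\varepsilon$ with $|V-V^\varepsilon|_{s+1}\le\varepsilon$ and $\|V^\varepsilon\|_{s+2}\le C\varepsilon^{-\kappa}$.*

*(b) With $\alpha=1/(2+2\kappa)$, for every probability measure $\mu$ and every $n\ge1$,*
$$\operatorname{dist}_{H^{s+1}(\mu)}(V,\Sigma_n)+\operatorname{dist}_{H^{s}(\mu)}(u^*,\Sigma_n)\le Cn^{-\alpha}.$$

In general one cannot take $\kappa=0$ or $\alpha=\frac12$. Fix $d\ge1$, $s\ge0$, $\gamma>0$ and $m=R=1$. For $\beta,\eta>0$, let $\mathcal D(\beta,\eta)$ be the set of data $f,g,\ell\in\mathcal B^s_0$ with
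$$g\neq0,\qquad \ell\ge0,\qquad \|f\|_s\le\beta,\qquad \|g\|_s,\|\ell\|_s\le\eta.$$

**Theorem 4 (sharp threshold and lower bound).**

*(a) If $\beta<2\sqrt\gamma$ and $\eta^{3/2}<2\sqrt\gamma-\beta$, then $\|V\|_2$ is bounded on $\mathcal D(\beta,\eta)$, uniformly in $d$.*

*(b) If $\beta>2\sqrt\gamma$, then $\|V\|_0$ is unbounded on $\mathcal D(\beta,\eta)$ for every $\eta>0$.*

*(c) If $\beta\ge200\sqrt\gamma$, there is $c=c(\gamma,\beta,\eta,s)>0$ such that for every $n\ge1$ there are data in $\mathcal D(\beta,\eta)$ and a cube $K$, with normalised Lebesgue measure $\mu_K$, for which*
$$\operatorname{dist}_{L^2(\mu_K)}(V,\Sigma_n)\ge c\,n^{-100\sqrt\gamma/\beta}.$$

Thus, for $M\ge\max(1,200\sqrt\gamma)$, the best exponent in Theorem 3(b) is positive and at most $100\sqrt\gamma/M$. We do not determine it, and the exponent from our proof can be much smaller. The cube in (c) depends on $n$.

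## 2. Preliminaries

Put $A=\frac14gR^{-1}g^T$ and
$$Q(p,q)=Ap\cdot q,\quad Q(p)=Q(p,p),\quad \mathcal H(p)=\ell+f\cdot p-Q(p),\quad L_b=\gamma-\Delta-b\cdot\nabla .$$
Then (HJB) is the case $\lambda=1$ of
$$(\gamma-\Delta)V_\lambda=\lambda\,\mathcal H(\nabla V_\lambda),\qquad 0\le\lambda\le1. \tag{3}$$

The following bounds are immediate on the Fourier side:
$$\|vw\|_s\le\|v\|_s\|w\|_s,\qquad \|vw\|_s\le2^s(\|v\|_s\|w\|_0+\|v\|_0\|w\|_s),\qquad\|\nabla v\|_s\le\|v\|_{s+1},$$
$$\|(\gamma-\Delta)^{-1}v\|_{s+2}\le(1+\gamma^{-1})\|v\|_s,\qquad \|\nabla(\gamma-\Delta)^{-1}v\|_0\le\frac{\|v\|_0}{2\sqrt\gamma}. \tag{4}$$
Also $|v|_k\le\|v\|_k$, and $v(x)\to v_\infty$ as $|x|\to\infty$. The space $\mathbb R+C_c^\infty$ is dense in $\mathcal B^s$, and $H^k(\mathbb R^d)$ embeds in $\mathcal B^s_0$ for $k>s+d/2$.

We use the maximum principle in the following form. If $w\in C^2$ is bounded, there are points $x_n$ with
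$$w(x_n)\to\sup w,\qquad\nabla w(x_n)\to0,\qquad\limsup\Delta w(x_n)\le0.$$
To find them, maximise $w-n^{-1}\sqrt{1+|x|^2}$. For bounded $b$ it follows that $\gamma\|w\|_\infty\le\|L_bw\|_\infty$, and that $L_bw\ge0$ implies $w\ge0$.

The next lemma uses the classical two-point method of Kruzhkov and Ishii–Lions [IL]. Its bound does not involve $d$.

**Lemma 5.** *Let $w\in C^2(\mathbb R^d)$ have a limit at infinity and oscillation at most $\omega$. Suppose $|\Delta w|\le h(|\nabla w|)$, with $h$ continuous and positive. If $2\int_0^\Lambda p\,dp/h(p)>\omega$, then $\|\nabla w\|_\infty\le\Lambda$.*

*Proof.* Choose $\theta>\frac12$ with $\theta^{-1}\int_0^\Lambda p\,dp/h(p)>\omega$. Solve $\phi''=-\theta h(\phi')$ with $\phi(0)=0$ and $\phi'(0)=\Lambda$, up to the time $r_0$ at which $\phi'$ vanishes. Then $\phi(r_0)=\theta^{-1}\int_0^\Lambda p\,dp/h(p)>\omega$.

Suppose $w(x)-w(y)-\phi(|x-y|)$ is positive somewhere on $\{|x-y|\le r_0\}$. Since $w$ has a limit at infinity, the maximum is attained, and there $0<r:=|x-y|<r_0$. With $e=(x-y)/r$, we have $\nabla w(x)=\nabla w(y)=\phi'(r)e$. Add the second variations in the direction $(e,-e)$ and in the directions $(e',e')$, where $e'$ runs through an orthonormal basis of $e^\perp$. This gives
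$$-2h(\phi'(r))\le\Delta w(x)-\Delta w(y)\le4\phi''(r)=-4\theta h(\phi'(r)),$$
a contradiction. Hence $w(x)-w(y)\le\phi(|x-y|)\le\Lambda|x-y|$ for $|x-y|\le r_0$. ∎

For $h(p)=c_1p+c_2$ we have $2\int_0^\Lambda p\,dp/h(p)\ge\Lambda^2/(c_1\Lambda+c_2)$. Therefore
$$|\Delta w|\le c_1|\nabla w|+c_2\quad\Longrightarrow\quad\|\nabla w\|_\infty\le c_1\omega+\sqrt{c_2\omega}. \tag{5}$$
Together with the maximum principle this gives, for $w\in\mathcal B^2$,
$$\|\nabla w\|_\infty\le\Big(\frac{2\|b\|_\infty}{\gamma}+\frac2{\sqrt\gamma}\Big)\|L_bw\|_\infty. \tag{6}$$

If $V_\lambda\in\mathcal B^2$ solves (3), the maximum principle gives $\gamma\|V_\lambda\|_\infty\le\|\ell\|_\infty$. So Lemma 5 applies with $h(p)=1+2\|\ell\|_\infty+\|f\|_\infty p+\|A\|_\infty p^2$. Since $\int_0^\infty p\,dp/h(p)=\infty$, we obtain
$$|V_\lambda|_1\le C, \tag{7}$$
where $C$ depends only on $\gamma$ and on upper bounds for $\|f\|_\infty,\|A\|_\infty,\|\ell\|_\infty$.

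The following linear fact is essentially known [FL, CHYZ].

**Lemma 6.** *If $b\in\mathcal B^s$, then $L_b:\mathcal B^{s+2}\to\mathcal B^s$ is an isomorphism.*

*Proof.* The operator $L_{b_\infty}$ is an isomorphism, since its symbol has modulus at least $\gamma+|\xi|^2$. The operator $(b-b_\infty)\cdot\nabla$ is a norm limit of operators $\varphi\cdot\nabla P_N$, where $\varphi\in C_c^\infty$ and $P_N$ cuts off frequencies above $N$. Each of these maps the unit ball to functions with a fixed compact support that are bounded in every $C^k$, so it is compact. Thus $L_b$ is Fredholm of index zero. It is injective by the maximum principle. ∎

## 3. Proof of Theorem 1

We use the continuity method in $\lambda$. By Theorem 4(b), no a priori Barron estimate in terms of the norms of the data is available. Instead we use equivalent norms on $\mathcal B^0$ that tend to the supremum norm while keeping a uniform product estimate. The construction is inspired by Newman's proof of Wiener's lemma [Ne].

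**Lemma 7.** *There are norms $N_\varepsilon$, $0<\varepsilon\le1$, on scalar $\mathcal B^0$ and a constant $C=C(d)$ such that:*

1. *$\|v\|_\infty\le N_\varepsilon(v)\le\|v\|_0\le C\varepsilon^{-1}N_\varepsilon(v)$.*
2. *$N_\varepsilon(vw)\le CN_\varepsilon(v)N_\varepsilon(w)$.*
3. *$N_\varepsilon(\Gamma*v)\le\|\Gamma\|_{L^1}N_\varepsilon(v)$ for $\Gamma\in L^1$.*
4. *$N_\varepsilon(v)$ is continuous in $\varepsilon$. It tends to $\|v\|_\infty$ as $\varepsilon\to0$, uniformly on compact subsets of $\mathcal B^0$.*

*Proof.* Fix an integer $k>d/2$. On $Y=\mathbb R\oplus H^k(\mathbb R^d)\subset\mathcal B^0$, put
$$[\varphi]_\varepsilon=\|\varphi\|_\infty+\varepsilon\|\varphi-\varphi_\infty\|_{H^k}.$$
The standard Moser inequality on $H^k$ states that $\|\varphi\psi\|_{H^k}\le C(\|\varphi\|_\infty\|\psi\|_{H^k}+\|\psi\|_\infty\|\varphi\|_{H^k})$. It implies $[\varphi\psi]_\varepsilon\le C[\varphi]_\varepsilon[\psi]_\varepsilon$ on $Y$, with $C$ independent of $\varepsilon$. Define
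$$N_\varepsilon(v)=\inf\Big\{\sum_j\|a_j\|_0[\varphi_j]_\varepsilon:\ v=\sum_j a_j\varphi_j\text{ (finite sum)},\ a_j\in\mathcal B^0,\ \varphi_j\in Y\Big\}.$$

Property 1 follows from $v=v\cdot1$ and from $\|\varphi\|_\infty\le[\varphi]_\varepsilon$, $\|\varphi\|_0\le C\varepsilon^{-1}[\varphi]_\varepsilon$. Multiplying representations gives 2. Translations preserve $N_\varepsilon$ and act continuously on $\mathcal B^0$, so Minkowski's inequality gives 3.

For $\varepsilon<\varepsilon'$ we have $N_\varepsilon\le N_{\varepsilon'}\le(\varepsilon'/\varepsilon)N_\varepsilon$, which gives continuity. For $\varphi\in Y$,
$$\limsup_{\varepsilon\to0}N_\varepsilon(v)\le\|\varphi\|_\infty+\|v-\varphi\|_0\le\|v\|_\infty+2\|v-\varphi\|_0.$$
Density of $Y$ gives the limit in 4. It is uniform on compact sets because every $N_\varepsilon$ is 1-Lipschitz for $\|\cdot\|_0$. ∎

For vector fields, let $N_\varepsilon$ be the maximum over the components.

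**Lemma 8.** *There is $C_*=C_*(d,\gamma,\|A\|_0)\ge1$ with the following property. For each vector field $b_0\in\mathbb R^d+C_c^\infty$ there is $K_0$ such that, whenever $w\in\mathcal B^2$ and $b,F,p,q\in\mathcal B^0$ satisfy $L_bw=F+Q(p,q)$,*
$$N_\varepsilon(\nabla w)\le C_*\big[N_\varepsilon(F)+N_\varepsilon(b-b_0)N_\varepsilon(\nabla w)+N_\varepsilon(p)N_\varepsilon(q)\big]+K_0\|\nabla w\|_\infty$$
*for all $\varepsilon\in(0,1]$.*

*Proof.* Write $b_0=c+\varphi$ with $c$ constant and $\varphi\in C_c^\infty$. Let $G_t$ be the heat kernel. Then $\partial_jL_c^{-1}$ is convolution with
$$\Gamma_j=\int_0^\infty e^{-\gamma t}\partial_jG_t(\cdot+tc)\,dt,\qquad\|\Gamma_j\|_{L^1}\le\int_0^\infty \frac{e^{-\gamma t}}{\sqrt{\pi t}}\,dt=\gamma^{-1/2}.$$
Hence
$$\partial_jw=\Gamma_j*\big(F+Q(p,q)+(b-b_0)\cdot\nabla w\big)+\Gamma_j*(\varphi\cdot\nabla w).$$
By Lemma 7, the first term has norm at most $\frac12C_*$ times the bracket in the statement, with $C_*$ independent of $b_0$.

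For the second term, split $\Gamma_j=\Gamma'+\Gamma''$ with $\Gamma'\in C_c^\infty$. By Lemma 7 we can take $\|\Gamma''\|_{L^1}$ so small that $N_\varepsilon(\Gamma''*(\varphi\cdot\nabla w))\le\frac12N_\varepsilon(\nabla w)$ for all $\varepsilon$ and $w$. Also
$$N_\varepsilon(\Gamma'*(\varphi\cdot\nabla w))\le\|\Gamma'*(\varphi\cdot\nabla w)\|_0\le\|\Gamma'\|_0\|\varphi\|_{L^1}\|\nabla w\|_\infty.$$
Take the maximum over $j$ and absorb $\frac12N_\varepsilon(\nabla w)$ into the left side. ∎

**Existence.** Let $I$ be the set of $\lambda\in[0,1]$ for which (3) has a solution in $\mathcal B^2$. Then $0\in I$. The linearisation of (3) is $L_b$ with $b=\lambda(f-2A\nabla V_\lambda)$. So $I$ is open in $[0,1]$, by Lemma 6 and the implicit function theorem.

To show that $I$ is closed, let $\lambda_n\in I$ tend to $\lambda_*$ and write $V_n=V_{\lambda_n}$. Subtracting two equations gives
$$L_{\lambda_n(f-A\nabla V_n-A\nabla V_{n'})}(V_n-V_{n'})=(\lambda_n-\lambda_{n'})\mathcal H(\nabla V_{n'}).$$
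By (6) and (7),
$$\|\nabla V_n-\nabla V_{n'}\|_\infty\le C|\lambda_n-\lambda_{n'}|. \tag{8}$$
Put $b_{n,k}=\lambda_n(f-2A\nabla V_k)$. For $w=V_n-V_{n'}$, the same identity reads
$$L_{b_{n,k}}w=(\lambda_n-\lambda_{n'})\mathcal H(\nabla V_{n'})-\lambda_nQ(\nabla V_n+\nabla V_{n'}-2\nabla V_k,\nabla w). \tag{9}$$
By (8), $b_{n,k}$ converges uniformly as $n,k\to\infty$. Its limit $b_*$ is continuous and has a limit at infinity.

Set $\zeta=1/(32C_*)$ and make three choices, in this order.

- Choose $b_0\in\mathbb R^d+C_c^\infty$ with $\|b_*-b_0\|_\infty<1/(4C_*)$. This fixes $K_0$.
- By (7) and (8), choose $k$ so that for all $n\ge k$ we have $\|b_{n,k}-b_0\|_\infty\le1/(4C_*)$ and
$$C_*|\lambda_n-\lambda_k|\big(1+\|\mathcal H(\nabla V_k)\|_\infty\big)+(1+K_0)\|\nabla V_n-\nabla V_k\|_\infty\le\zeta .$$
- The set $\{b_{n,k}-b_0:n\ge k\}$ lies in a line segment of $\mathcal B^0$. By Lemma 7(4), choose $\varepsilon_0$ so that for all $\varepsilon\le\varepsilon_0$ and $n\ge k$,
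$$N_\varepsilon(b_{n,k}-b_0)\le\frac1{2C_*},\qquad N_\varepsilon(\mathcal H(\nabla V_k))\le1+\|\mathcal H(\nabla V_k)\|_\infty.$$

Fix $n\ge k$ and let $y(\varepsilon)=N_\varepsilon(\nabla V_n-\nabla V_k)$. Lemma 8, applied to (9) with $n'=k$, gives
$$y\le\zeta+\tfrac12y+C_*y^2\quad\text{on }(0,\varepsilon_0].$$
This excludes the value $y=4\zeta$. Since $y$ is continuous and $y(0+)\le\zeta$, we get $y(\varepsilon_0)<4\zeta$. As $\varepsilon_0$ does not depend on $n$, the sequence $\nabla V_n$ is bounded in $\mathcal B^0$, and so is $\mathcal H(\nabla V_n)$.

Now apply Lemma 8 to (9) with arbitrary $n,n'\ge k$. Using (8),
$$N_{\varepsilon_0}(\nabla w)\le C|\lambda_n-\lambda_{n'}|+\big(\tfrac12+8C_*\zeta\big)N_{\varepsilon_0}(\nabla w).$$
The last coefficient is $\frac34$, so $\nabla V_n$ is Cauchy in $\mathcal B^0$. By (3) and (4), $V_n$ converges in $\mathcal B^2$ to a solution for $\lambda_*$. Hence $I=[0,1]$.

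**Uniqueness.** If $\tilde V$ is another bounded $C^2$ solution of (3), then $w=\tilde V-V_\lambda$ satisfies $L_bw+\lambda Q(\nabla w)=0$, where $b=\lambda(f-2A\nabla V_\lambda)$ is bounded. Evaluating at the almost-maximum points of $w$ and of $-w$ gives $w=0$.

**Regularity.** If $V_\lambda\in\mathcal B^{t+2}$, then $\mathcal H(\nabla V_\lambda)\in\mathcal B^{\min(s,t+1)}$. Repeated use of (4) gives $V_\lambda\in\mathcal B^{s+2}$. Since $\nabla V$ vanishes at infinity, $u^*\in\mathcal B^s_0$. Letting $|x|\to\infty$ in the equation gives $\gamma V_\infty=\ell_\infty$. ∎

Lemma 6, uniqueness and the analytic implicit function theorem also show that
$$\lambda\mapsto V_\lambda\in\mathcal B^{s+2}\ \text{ is real analytic on }[0,1]. \tag{10}$$

## 4. Proof of Theorem 2

By Lemma 6 the iteration is well defined, with $V^{(i)}\in\mathcal B^{s+2}$. Put
$$w_i=V^{(i)}-V,\qquad p_i=\nabla w_i,\qquad b=f-2A\nabla V,\qquad B_i=b-2Ap_i=f+gu^{(i+1)}.$$
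The equations for $V$ and $V^{(i+1)}$ give
$$L_{B_i}V=\ell+Q(\nabla V^{(i)})-Q(p_i),\qquad L_{B_i}V^{(i+1)}=\ell+Q(\nabla V^{(i)}).$$
Since $\mathcal H$ is a minimum over controls, $(\gamma-\Delta)V^{(i)}\ge\mathcal H(\nabla V^{(i)})$. Equivalently, $L_{B_i}V^{(i)}\ge\ell+Q(\nabla V^{(i)})$. Thus
$$L_{B_i}w_{i+1}=Q(p_i),\qquad L_{B_i}w_i\ge Q(p_i)\ge0. \tag{11}$$
In particular $w_i\ge0$. The first identity expresses the familiar fact that policy iteration is Newton's method [PB].

**Step 1: the recursion (2).** Let $\omega_i=\|w_i\|_\infty$. Define $\psi$ by $\psi(0)=0$ and $\psi'(t)=1-e^{a(t-\omega_i)}$. On $[0,\omega_i]$ this function is increasing and concave, so $\psi(t)\ge t\psi'(t)$. Also $\psi'-\psi''/a=1$. Since $Q(p)\le a|p|^2$,
$$L_{B_i}\psi(w_i)=\gamma(\psi-w_i\psi')+\psi'L_{B_i}w_i-\psi''|p_i|^2\ge(\psi'-\psi''/a)\,Q(p_i)=L_{B_i}w_{i+1}.$$
The maximum principle gives
$$w_{i+1}\le\psi(w_i)\le\psi(\omega_i)=\omega_i-(1-e^{-a\omega_i})/a.$$
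This proves (2), which forces $\omega_i\to0$.

**Step 2: gradients.** Let $P_i=\|p_i\|_\infty$. By (11) and (5),
$$P_{i+1}\le\omega_{i+1}(\|b\|_\infty+2aP_i)+\sqrt{\omega_{i+1}(aP_i^2+\gamma\omega_{i+1})}=o(1)(1+P_i).$$
So $P_i$ is bounded, and then $P_i\to0$.

**Step 3: convergence of the gradients in $\mathcal B^0$.** By (11),
$$L_bw_{i+1}=Q(p_i,\,p_i-2p_{i+1}). \tag{12}$$
Choose $b_0\in\mathbb R^d+C_c^\infty$ with $\|b-b_0\|_0\le1/(4C_*)$. Put $y_i=N_\varepsilon(p_i)$ and $\zeta=1/(8C_*)$. Lemma 8 gives
$$y_{i+1}\le\tfrac14y_{i+1}+C_*y_i(y_i+2y_{i+1})+K_0P_{i+1}.$$
So $y_i\le\zeta$ implies $y_{i+1}\le\frac14y_i+2K_0P_{i+1}$.

Choose $i_0$ with $(1+2K_0)P_i\le\zeta/2$ for all $i\ge i_0$. Then use Lemma 7(4) to choose $\varepsilon$ with $y_{i_0}\le\zeta$. By induction $y_i\le\zeta$ for all $i\ge i_0$, and therefore $y_i\to0$. Hence $\|p_i\|_0\to0$.

**Step 4: convergence in $\mathcal B^{s+2}$.** By (12), Lemma 6 and the second product estimate of Section 2,
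$$\|w_{i+1}\|_{s+2}\le C(\|p_i\|_0+\|p_{i+1}\|_0)(\|w_i\|_{s+2}+\|w_{i+1}\|_{s+2}).$$
The first factor tends to zero, so $\|w_{i+1}\|_{s+2}\le\frac12\|w_i\|_{s+2}$ for large $i$. Inserting this and $\|p_j\|_0\le\|w_j\|_{s+2}$ on the right gives the quadratic estimate. Convergence of the controls follows from their definition. ∎

## 5. Proof of Theorem 3

In this section all constants depend only on $(\gamma,M,s)$.

The Taylor series of $V_\lambda$ at $\lambda=0$ has controlled Barron norms but may diverge at $\lambda=1$. We show that $V_\lambda$ is holomorphic near all of $[0,1]$ in the weaker norm $|\cdot|_{s+1}$, with uniform bounds. We then resum the series by a conformal map. This kind of resummation is classical; Barvinok [Ba] uses it for partition functions.

**Step 1: uniform estimates.** For $w\in\mathcal B^{j+2}$ and $0<\theta\le1$,
$$|w|_{j+1}\le\theta|\Delta w|_j+\theta^{-1}|w|_j. \tag{13}$$
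To see this, let $v$ be bounded and tensor-valued, and let $Z$ be a standard Gaussian vector. Then
$$\nabla e^{t\Delta}v(x)=(2t)^{-1/2}\,\mathbb E\big[Z\otimes v(x+\sqrt{2t}Z)\big].$$
The coordinates of $Z$ are orthonormal, so Bessel's inequality gives $|\nabla e^{t\Delta}v|\le(2t)^{-1/2}\|v\|_\infty$. Apply this to the identity $v=e^{t\Delta}v-\int_0^te^{r\Delta}\Delta v\,dr$, with $v=D^jw$ and $\theta=\sqrt{2t}$. This proves (13).

For vector fields $p,q$ and a matrix field $G$, Leibniz's rule gives
$$|p\cdot q|_j\le2^j\max_{k\le j}|p|_k|q|_{j-k},\qquad |Gp|_j\le\|G\|_j|p|_j. \tag{14}$$
For the second bound, treat each Fourier mode of $G$ separately and integrate.

For $1\le j\le s$, equation (3) and (14) give $|\Delta V_\lambda|_j\le C(1+|V_\lambda|_j)(1+|V_\lambda|_{j+1})$. Start from (7) and apply (13) inductively, taking $\theta$ small enough to absorb the highest-order term. This yields
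$$|V_\lambda|_{s+1}\le C\qquad(0\le\lambda\le1). \tag{15}$$

Fix $\lambda_0\in[0,1]$. Put $\tilde b=f-2A\nabla V_{\lambda_0}$ and $b=\lambda_0\tilde b$. By (14) and (15), $|\tilde b|_s+|\mathcal H(\nabla V_{\lambda_0})|_s\le C$. Hence $|\Delta w|_j\le C|w|_{j+1}+|L_bw|_j$ for $j\le s$. The same induction, started from (6) and the maximum principle, gives
$$|w|_{s+1}\le C|L_bw|_s\qquad(w\in\mathcal B^{s+2}). \tag{16}$$

**Step 2: holomorphic extension.** By (10), write $w=V_{\lambda_0+t}-V_{\lambda_0}=\sum_{n\ge1}t^nv_n$ for small $t$, with $v_n\in\mathcal B^{s+2}$. It satisfies
$$L_bw=t\,\mathcal H(\nabla V_{\lambda_0})+t\,\tilde b\cdot\nabla w-(\lambda_0+t)Q(\nabla w).$$
Compare powers of $t$ and use (14) and (16). The formal series $y(t)=\sum_{n\ge1}|v_n|_{s+1}t^n$ then satisfies, coefficient by coefficient,
$$y\le C_1\big(t+ty+(1+t)y^2\big).$$
When $\lambda_0=0$ we have $V_0=0$ and $b=0$. In that case (4) shows that $\sum\|v_n\|_{s+2}t^n$ satisfies the same inequality, after enlarging $C_1$.

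By induction on $n$, both series are dominated by the solution $Y$ of $Y=C_1(t+tY+(1+t)Y^2)$ with $Y(0)=0$, which is analytic near $0$. So there is $\delta\in(0,1]$, depending only on $C_1$, such that
$$\sum_{n\ge1}|v_n|_{s+1}\delta^n\le1\ \text{ for all }\lambda_0,\qquad \sum_{n\ge1}\|v_n\|_{s+2}\delta^n\le1\ \text{ for }\lambda_0=0. \tag{17}$$

By (10), each Taylor series equals $V_\lambda$ on the part of $[0,1]$ inside its disc of radius $\delta$. Two overlapping discs have a convex intersection containing a subinterval of $[0,1]$, so their series agree there. Thus $V_\lambda$ extends holomorphically to
$$\Omega=\{\lambda\in\mathbb C:\operatorname{dist}(\lambda,[0,1])<\delta\},$$
with values in $C_b^{s+1}(\mathbb R^d;\mathbb C)$ and with $|V_\lambda|_{s+1}\le C$. On the disc $|\lambda|<\delta$ it is holomorphic with values in the complex version of $\mathcal B^{s+2}$, and there $\|V_\lambda\|_{s+2}\le1$.

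**Step 3: resummation.** Let $\phi$ be the Riemann map from the unit disc onto $\Omega$ with $\phi(0)=0$ and $\phi'(0)>0$. By symmetry $\phi$ is real on $(-1,1)$, and $\rho:=\phi^{-1}(1)\in(0,1)$ depends only on $\delta$. Expand
$$V_{\phi(z)}=\sum_{n\ge0}W_nz^n .$$
The $W_n$ are real functions, and Cauchy's estimate gives $|W_n|_{s+1}\le C$. By Schwarz's lemma, $|\phi(z)|\le2|z|$. So Cauchy's estimate on the circle $|z|=r:=\delta/4$ gives $\|W_n\|_{s+2}\le r^{-n}$.

Since $V=V_{\phi(\rho)}$, the partial sums $S_N=\sum_{n\le N}\rho^nW_n$ satisfy
$$|V-S_N|_{s+1}\le\frac{C\rho^{N+1}}{1-\rho},\qquad\|S_N\|_{s+2}\le2r^{-N}.$$
Take the least $N\ge0$ for which the first bound is at most $\varepsilon$. This proves (a), with $\kappa=\log r/\log\rho$.

For (b), put $u^\varepsilon=-\frac12R^{-1}g^T\nabla V^\varepsilon$. Then $|u^*-u^\varepsilon|_s\le C\varepsilon$ by (14), and $\|u^\varepsilon\|_s\le C\varepsilon^{-\kappa}$. By (1), both distances are at most $C(\varepsilon+\varepsilon^{-\kappa}n^{-1/2})$. Take $\varepsilon=n^{-\alpha}$. ∎

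## 6. Proof of Theorem 4

### Part (a)

This part is a perturbative estimate, as in [FL]. Put $c=2\sqrt\gamma-\beta$ and $P(\lambda)=\|\nabla V_\lambda\|_0$. By (10), $P$ is continuous, and $P(0)=0$. By (3) and (4),
$$cP\le\eta+\tfrac14\eta^2P^2.$$
Since $\eta^3<c^2$, this excludes $P=2\eta/c$. So $P(1)<2\eta/c$, and (4) bounds $\|V\|_2$.

### A family of exact solutions

Parts (b) and (c) rest on the failure of norm-controlled inversion in the Wiener algebra, which is related to the Wiener–Pitt phenomenon; see Nikolski [Ni]. We transfer it to (HJB) by means of a slowly varying drift.

For a function $F$ on a torus, let $\|F\|_{\ell^1}=\sum_k|\hat F(k)|$. Fix $0<\beta'<\beta$ and a real trigonometric polynomial $\sigma$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with $\|\sigma\|_{\ell^1}\le1$. Put
$$U=\frac1{2\gamma-\mathrm i\beta'\sqrt\gamma\,\sigma}.$$

For $T\ge1$, let $\chi(z)=\prod_{j=1}^d\operatorname{sech}(z_j/T)$. Each derivative of $\chi$ is bounded by a multiple of $\chi$. Also $\hat\chi>0$, so $\|\chi\|_0=\chi(0)=1$. Define
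$$\sigma_T(z)=\sigma(z_1)\chi(z),\qquad U_T=\frac{\chi}{2\gamma-\mathrm i\beta'\sqrt\gamma\,\sigma_T},\qquad c_0=\frac{\eta}{3+(1+\sqrt\gamma)^s}.$$
For $\delta>0$, set
$$f(x)=\beta'\sigma_T(\delta x)e_1,\qquad g(x)=\delta\chi(\delta x)e_1,$$
$$V(x)=c_0\Big[\frac2\gamma\chi(\delta x)+\operatorname{Re}\big(e^{\mathrm i\sqrt\gamma x_1}U_T(\delta x)\big)\Big],\qquad \ell=L_fV+Q(\nabla V). \tag{18}$$
All these functions are Schwartz, and $V$ solves (HJB) by the definition of $\ell$.

*For fixed $\sigma$ and $T$, these data lie in $\mathcal D(\beta,\eta)$ for all small $\delta$.* Indeed, direct differentiation gives
$$\ell(x)=c_0\chi(\delta x)\big(2+\cos(\sqrt\gamma x_1)\big)+\text{remainder}.$$
The remainder is a finite sum of terms $\delta^je^{\mathrm ik\sqrt\gamma x_1}\Psi(\delta x)$ with $j\ge1$ and $|k|\le2$. Here each $\Psi$ is Schwartz, is independent of $\delta$, and satisfies $|\Psi|\le C\chi$. Hence $\ell\ge0$ for small $\delta$.

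For any Schwartz function $\Psi$,
$$\|e^{\mathrm ik\sqrt\gamma x_1}\Psi(\delta x)\|_s\to(1+|k|\sqrt\gamma)^s\|\Psi\|_0\qquad(\delta\to0).$$
Therefore $\limsup\|\ell\|_s<\eta$, $\lim\|f\|_s\le\beta'$ and $\|g\|_s\to0$. This proves the claim.

We obtain $\sigma$ from functions of many variables. Let $E_n(F)$ be the $L^2$ distance, for normalised Haar measure, from $F$ to the trigonometric polynomials with at most $n$ terms. For smooth $F$ on $\mathbb T^{N+1}$ and an integer $q$, put $F_q(\theta)=F(\theta,q\theta,\dots,q^N\theta)$. Then
$$\|F_q\|_{\ell^1}\le\|F\|_{\ell^1},\qquad \|F_q\|_{\ell^1}\to\|F\|_{\ell^1},\qquad E_n(F_q)\to E_n(F)\qquad(q\to\infty). \tag{19}$$
For trigonometric polynomials the limits are equalities for large $q$, because distinct frequencies remain distinct. The general case follows because both functionals are 1-Lipschitz for $\|\cdot\|_{\ell^1}$.

On $\mathbb T^{N+1}$, with coordinates $X_0,\dots,X_N$, put $S=\frac1N\sum_{j=1}^N\cos X_j$. We use the following standard facts about Bessel functions, for $t>0$:

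- $e^{\mathrm it\cos X}=\sum_k\mathrm i^kJ_k(t)e^{\mathrm ikX}$, with $J_{-k}=(-1)^kJ_k$.
- $|J_0(t)|\le\min\big(1,\sqrt{2/(\pi t)}\big)$, and $|J_k(t)|\le\min\big(2^{-1/2},(t/2)^k/k!\big)$ for $k\ge1$.
- $J_0(t)=1+O(t^2)$ and $J_1(t)\sim t/2$ as $t\to0$.
- $\int_0^\infty e^{-pt}J_k(t)\,dt=e^{-k\operatorname{arsinh}p}/\sqrt{1+p^2}$ for $\operatorname{Re}p>0$ and $k\ge0$.

### Part (b)

Take $\beta'\in(2\sqrt\gamma,\beta)$ and $\tau=2\sqrt\gamma/\beta'<1$. Let
$$F=\frac1{\tau-\mathrm iS}=\int_0^\infty e^{-\tau t}e^{\mathrm itS}\,dt.$$
Fix an integer $r\ge1$. Sum $|\hat F(k)|$ over those $k$ for which exactly $r$ of $k_1,\dots,k_N$ equal $\pm1$ and all other entries vanish. By dominated convergence, as $N\to\infty$,
$$\|F\|_{\ell^1}\ge2^r\binom Nr\Big|\int_0^\infty e^{-\tau t}J_1(t/N)^rJ_0(t/N)^{N-r}dt\Big|\longrightarrow\int_0^\infty e^{-\tau t}\frac{t^r}{r!}\,dt=\tau^{-r-1}.$$
For $\sigma=S_q$ we have $U=F_q/(\beta'\sqrt\gamma)$. Since $r$ is arbitrary, (19) shows that $\|U\|_{\ell^1}$ can be made arbitrarily large.

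As $\delta\to0$, the $L^1$ mass of $\hat V$ on $\{\xi_1>\sqrt\gamma/2\}$ tends to $\frac12c_0\|U_T\|_0$. As $T\to\infty$, $U_T(z)\to U(z_1)$ boundedly and pointwise, so the Fourier transforms converge as distributions. Lower semicontinuity of total variation gives $\liminf_T\|U_T\|_0\ge\|U\|_{\ell^1}$. Choosing $\sigma$, then $T$, then $\delta$ makes $\|V\|_0$ arbitrarily large.

### Part (c)

Take $\beta'=0.96\beta$ and $\tau=4\sqrt\gamma/\beta'$. Then $\tau\le1/48$ and $24\tau=100\sqrt\gamma/\beta$. Let
$$F=\frac1{\tau-\mathrm i\cos X_0-\mathrm iS}.$$
We show that the Fourier coefficients of $F$ with $k_0=4N$ are each very small compared with their total mass.

**Step 1: individual coefficients.** For $k_0=4N$,
$$|\hat F(k)|\le\int_0^\infty e^{-\tau t}|J_{4N}(t)|\prod_{j=1}^N|J_{k_j}(t/N)|\,dt\le\frac{2^{-N/2}}\tau.$$
Indeed, for $t\le2N$ we have $|J_{4N}(t)|\le(e/4)^{4N}\le2^{-N/2}$. For $t\ge2N$, each factor of the product is at most $2^{-1/2}$.

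**Step 2: total mass.** The $4N$-th Fourier coefficient of $F$ in the variable $X_0$ has modulus
$$|1+p^2|^{-1/2}e^{-4N\operatorname{Re}\operatorname{arsinh}p},\qquad p=\tau-\mathrm iS.$$
Since $S^2$ has mean at most $\frac12$, the set $\{S^2\le\frac34\}$ has measure at least $\frac13$. On this set, $|1+(t-\mathrm iS)^2|\ge\frac14$ for $t\ge0$, and $\operatorname{arsinh}(-\mathrm iS)$ is purely imaginary. Integrating the derivative of $\operatorname{arsinh}$ from $t=0$ to $t=\tau$ gives $\operatorname{Re}\operatorname{arsinh}p\le2\tau$. Also $|1+p^2|\le3$. By Parseval's identity,
$$\sum_{k:\,k_0=4N}|\hat F(k)|^2\ge\tfrac19e^{-16\tau N}.$$

Steps 1 and 2 give
$$E_{2n}(F)^2\ge\tfrac19e^{-16\tau N}-2n\,2^{-N}\tau^{-2}.$$
Take $N=\lceil2\log_2(36n/\tau^2)\rceil$. The last term is then at most $2^{-N/2}/18\le e^{-16\tau N}/18$. Since $16/\log2<24$,
$$E_{2n}(F)\ge e^{-8\tau N}/\sqrt{18}\ge c(\tau)\,n^{-24\tau}.$$
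For $\sigma=\frac12(\cos X_0+S)_q$ we have $U=2F_q/(\beta'\sqrt\gamma)$. By (19), for large $q$,
$$E_{2n}(U)\ge c(\gamma,\beta)\,n^{-100\sqrt\gamma/\beta}. \tag{20}$$

**Step 3: networks with arbitrary real frequencies.** Let $W$ be smooth and $2\pi$-periodic, and let $h$ be a linear combination of $2n$ exponentials on $\mathbb R$. On $L^2([0,2\pi],d\theta/2\pi)$, the kernel $h(\theta+\theta')$ has rank at most $2n$. The kernel $W(\theta+\theta')$ has singular values $|\hat W(k)|$. The Schmidt–Eckart–Young theorem on best low-rank approximation gives
$$E_{2n}(W)^2\le\frac1{4\pi^2}\iint_{[0,2\pi]^2}|(W-h)(\theta+\theta')|^2\,d\theta\,d\theta'\le2\cdot\frac1{4\pi}\int_0^{4\pi}|W-h|^2. \tag{21}$$

For a positive integer $\nu$, put
$$\delta=\sqrt\gamma/\nu,\qquad K=[0,4\pi/\delta]^d,\qquad W(\theta)=\frac2\gamma+\operatorname{Re}\big(e^{\mathrm i\nu\theta}U(\theta)\big).$$
If $U$ were a trigonometric polynomial of degree less than $\nu$, the coefficients of $W$ at positive frequencies would be those of $U/2$. By approximation, $E_{2n}(W)\ge\frac14E_{2n}(U)$ for all large $\nu$.

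On each line parallel to $e_1$, an element of $\Sigma_n$ is a combination of at most $2n$ exponentials. Apply (21) on each such line and average over the lines:
$$\operatorname{dist}_{L^2(\mu_K)}\big(c_0W(\delta x_1),\Sigma_n\big)\ge\frac{c_0}{4\sqrt2}E_{2n}(U).$$

By (18), $\sup_K|V(x)-c_0W(\delta x_1)|\to0$ as $T\to\infty$, uniformly in $\nu$. Choose $T$ so that this error is at most half the last bound. Then choose $\nu$ large enough that the last bound holds and the data lie in $\mathcal D(\beta,\eta)$. Together with (20), this proves (c). ∎

**Remark.** The construction also works with $g=0$. Hence the constant in the linear estimate $\|w\|_{s+2}\le C\|L_bw\|_s$ must in general depend on $b$ itself, and not only on $d,s,\gamma$ and $\|b\|_s$. The main regularity theorem of [CHYZ] describes its constant as depending on the variable coefficients only through their norms, and that description needs this correction. Their dimension-free corollary assumes smallness and is unaffected.
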